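\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Inverting the Ray-Knight identity on a metric graph, at every intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add a loop soup of intensity $\alpha\geq 0$ to a Brownian path on a finite
metric graph, and find the conditional law of the whole path given the total
occupation field. In the resistance metric of the remaining field, the path is a
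finite-dimensional diffusion on a graph with growing edges. Its drift is given by
an explicit loop $O(2\alpha)$ partition function. The conditional law was
previously known on trees, and for $\alpha=1/2$. The case $\alpha=0$ gives the
Brownian burglar on graphs with cycles.
\end{abstract}

\maketitle

\section{Introduction and presentation of results}

\subsection*{Ray-Knight identity on a metric graph}
Let $\G$ be a connected metric graph with finitely many edges, each a segment or
a half-line, and fix $o\in\G$. Let $\beta$ be the Brownian motion on $\G$ started
at $o$, with Kirchhoff conditions at the vertices. Let $\ell_t(x)$ be its jointly
continuous local times with respect to length. Fix $a>0$ and $\alpha\geq0$, and
let $\cL$ be an independent Brownian loop soup of intensity $\alpha$ in
$\G\setminus\{o\}$, with occupation field $\widehat\cL$ \cite{LJ,L16}. We set
\[
\tau=\inf\{t\geq 0:\ell_t(o)>a\},\qquad
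\Lambda=\widehat\cL+\ell_\tau,\qquad
\lambda_t=\Lambda-\ell_t\quad(t\leq\tau).
\]

\begin{thm}[Ray-Knight identity \cite{EKMRS,LJ,L16}]\label{ThmRK}
If $d=2\alpha$ is a positive integer, then $\Lambda$ has the law of $|\phi|^2/2$,
where $\phi$ is the $\R^d$-valued Gaussian free field on $\G$ with
$\phi(o)=(\sqrt{2a},0,\dots,0)$.
\end{thm}

For general $\alpha$, one views $\Lambda$ as the occupation field of a loop soup
with boundary value $a$ at $o$. For $\alpha=0$ it is the local time field of the
path itself.

\subsection*{Inversion of the Ray-Knight identity}
The problem is to find the law of $(\beta_t)_{t\leq\tau}$ given $\Lambda$. By
reversibility, it does not matter in which direction the path is read. Lupu,
Sabot and Tarr\`es \cite{LST} solved the problem for $\G=\R$ and $\alpha=1/2$, up
to the first time at which the path creates a zero of $\lambda_t$. It has since
been solved for all $\alpha$ on the line \cite{AHS,D} and on trees \cite{LZ}, and
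for $\alpha=1/2$ on metric graphs \cite{A}. A spatial Markov property is
available in each of these cases. A\"id\'ekon, Hu and Shi \cite{AHS} ask what
happens on a general metric graph, where this property is in general lost.

We treat every $\G$ as above, every $\alpha\geq0$, and the whole interval
$[0,\tau]$. Formally, the answer is the self-repelling equation
\begin{equation}\label{EqFormal}
d\beta_t=d\widetilde B_t+
\Big(\frac12\,\partial_x\log\lambda_t(x)+\partial_x\log Z(\lambda_t,x)\Big)
\Big|_{x=\beta_t}dt,
\end{equation}
with $\widetilde B$ a Brownian motion. The first drift term is that of
\cite{LST}. The second is in general non-local, and we compute it explicitly.

\subsection*{Heuristic reduction to a finite-dimensional diffusion}
This paragraph is not used in the proofs. Let $h(\lambda,x)$ be the density at
$\lambda$ of the field left by the loop soup and by a path started at $x$. Bayes'
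rule suggests the drift $\partial_x\log h(\lambda_t,x)$. We will find that, as a
function of $x$, $h$ is proportional to $\sqrt{\lambda(x)}\,Z$, where $Z$ depends
on $\lambda$ only through finitely many resistances $\int dx/\lambda$.

As in \cite{LST}, measure distances by $dx/\lambda_t(x)$ and time by
$du=dt/\lambda_t(\beta_t)^2$. This absorbs the singular drift in
\eqref{EqFormal}. The edge containing the particle then grows at unit speed, and
each of its two ends recedes from the particle at speed $1/2$. What remains is an
ordinary diffusion for the position and the edge lengths.

\subsection*{Construction of a self-repelling diffusion out of a partition function}
For $\mu\geq-1$ and $r,s\geq0$ with $r+s>0$, define
\begin{equation}\label{EqTheta}
\Theta_\mu(r,s)=\sum_{m\geq0}\frac{(-1)^m\Gamma(\mu+m+1)}{m!}\,
e^{-(\mu+2m+1)^2s/2}\Big(e^{-(\mu+2m)^2r/2}-e^{-(\mu+2m+2)^2r/2}\Big),
\end{equation}
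and $\theta_\mu(r)=\Theta_\mu(r,0)$. For $\mu=-1$, the term $m=0$ is understood
as its limit $2re^{-r/2}$.

Let $G$ be a finite graph containing $o$, without self-loops. For a vertex $w$,
let $\Omega_w(G)$ be the set of \emph{configurations} $\omega$ consisting of
\begin{itemize}
\item a walk from $w$ to $o$, which may visit $o$ on the way, and may have no
step if $w=o$;
\item a finite multiset of unrooted oriented closed walks $\eta$ of positive
length avoiding $o$.
\end{itemize}
Let $k_\eta$ be the multiplicity of $\eta$, and $m_\eta$ the order of its group of
cyclic symmetries. Let $N_e$ be the total number of crossings of the edge $e$,
and $n_v$ the total number of visits to the vertex $v$, both ends of the walk
included. With the conventions $0^0=1$ and $1/\Gamma(0)=0$, put
\[
\mu_e=N_e+\alpha-1,\qquad
W(\omega)=\frac1{\Gamma(n_o)}\prod_{v\neq o}\frac1{\Gamma(n_v+\alpha)}
\prod_\eta\frac1{k_\eta!}\Big(\frac{\alpha}{m_\eta}\Big)^{k_\eta}.
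\]
Given positive lengths $R=(R_e)$, let $G_R$ be the corresponding metric graph.
Let $\xi$ be an interior point of an edge $e$, at distance $s$ from its end $w$
and $r=R_e-s$ from its other end $v$. For $\omega\in\Omega_w(G)$, set
\[
Z_\omega(R,w)=W(\omega)\prod_{e'}\theta_{\mu_{e'}}(R_{e'}),\qquad
Z_\omega(R,\xi)=W(\omega)\,\Theta_{\mu_e}(r,s)\prod_{e'\neq e}\theta_{\mu_{e'}}(R_{e'}),
\]
and $Z^w=\sum_{\omega\in\Omega_w(G)}Z_\omega$. The \emph{partition function} is
\[
Z(R,w)=Z^w(R,w),\qquad Z(R,\xi)=Z^v(R,\xi)+Z^w(R,\xi).
\]

\begin{defn}\label{DefMain}
Let $G$ be connected, with at least one edge. The self-repelling diffusion on $G$,
started from given lengths and a given vertex, is the continuous process
$(R(u),\xi_u)_{u\geq0}$, with $\xi_u\in G_{R(u)}$, that has the following properties.
\begin{itemize}
\item It spends no time at the vertices, and $dR_e=\1_{\xi_u\in e}\,du$.
\item From a visit to a vertex $v$ until the next visit to another vertex, for
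every edge $e$ at $v$,
\begin{equation}\label{EqSDE}
d\rho^e_u=\1_{\rho^e_u>0}\Big(dB_u+\Big(\frac12+\partial_\rho\log Z(R(u),\xi_u)\Big)du\Big)
+\frac12\,dL^v_u .
\end{equation}
\end{itemize}
Here $\rho^e_u$ is the distance from $v$ to $\xi_u$ along $e$, and is $0$ if
$\xi_u\notin e$. The derivative $\partial_\rho$ is taken along $e$, away from
$v$, at fixed $R$. The process $B$ is a Brownian motion. The process $L^v$ is
continuous and non-decreasing, starts from $0$, grows only when $\xi_u=v$, and is
the same for all edges at $v$.
\end{defn}

This process exists and is unique in law; see Proposition \ref{PropZ}.

\subsection*{Statement of the results}
A \emph{mesh} is a finite set $J\subset\G$ containing $o$ and all vertices, such
that no component of $\G\setminus J$ has both ends at the same point. From now on,
the \emph{edges} are the closures of the bounded components of $\G\setminus J$.

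A \emph{crossing} is an excursion from one end of an edge to the other. Between
crossings, a path makes \emph{sojourns}, each of which meets $J$ at a single
point. The crossings of $(\beta_t)_{t\leq\tau}$ and of the loops form a
configuration, the \emph{skeleton}, whose visits correspond to the sojourns.

The \emph{trace} $X^J$ is the jump process that follows the walk of the skeleton.
It spends at $v$, during each sojourn, the local time of that sojourn multiplied
by half the total length of the edges at $v$. Along increasing meshes with dense
union, the total time is a Riemann sum for $\int\ell_t(x)dx=t$. Hence $X^J$
converges to $\beta$ uniformly, both being stopped at their lifetimes. To find the
conditional law of $\beta$, it is therefore enough to find that of its traces.

Fix $J$. An edge is \emph{open} at time $t$ if $\lambda_t>0$ on it, ends included.
Let $G_t$ be the component of $o$ in the graph of open edges. We also view it as a
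closed subset of $\G$. The length element $dx/\lambda_t$ turns $G_t$ into a metric
graph with lengths $R_e=\int_e dx/\lambda_t$. When $\beta_t\in G_t$, we write $\xi$
for its position in this metric graph.

We cut time into finitely many \emph{stages} $[S_k,T_k)$. Put $S_0=0$ and
$G^k=G_{S_k}$. Let $T_k$ be the first time after $S_k$ at which an edge of $G^k$
closes; if $G^k$ has no edge, put $T_k=\tau$. If $T_k<\tau$, let $S_{k+1}$ be the
first time after $T_k$ at which $\beta$ is in $G_{T_k}$. The clock of stage $k$ is
\[
u(t)=\int_{S_k}^t\1_{\beta_s\in G^k}\,\lambda_s(\beta_s)^{-2}\,ds,\qquad S_k\leq t<T_k .
\]
Let $(\cH_t)$ be the usual augmentation of the filtration generated by $\Lambda$
and $\beta_{\cdot\wedge\tau}$.

\begin{thm}\label{ThmMain}
Let $\alpha\geq0$ and let $J$ be a mesh. Consider a stage in which $G^k$ has an edge.
\begin{enumerate}
\item The clock $u$ tends to infinity at $T_k$. Given $\cH_{S_k}$, the process
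$(R,\xi)$ read in this clock is the self-repelling diffusion on $G^k$. For each
vertex $v$ of $G^k$,
\[
\lambda_t(v)=\lambda_{S_k}(v)\exp(-L^v_{u(t)}).
\]
\item We have $T_k=\tau$ if and only if $L^o_\infty=\infty$. Otherwise exactly one
edge $e$ has $R_e\to\infty$. Then $G^{k+1}$ is the component of $o$ in $G^k-e$,
with the limiting lengths. No mesh point is visited during $(T_k,S_{k+1})$, and
$\beta_{S_{k+1}}$ is an end of $e$ that belongs to $G^{k+1}$.
\item If both ends of $e$ belong to $G^{k+1}$, then $\xi_u$ eventually stays inside
$e$, and for each end $w$,
\[
\P(\beta_{S_{k+1}}=w\mid\cH_{T_k-})=\lim_{u\to\infty}\frac{Z^w(R(u),\xi_u)}{Z(R(u),\xi_u)} .
\]
\end{enumerate}
\end{thm}

If $G^k$ has no edge, the rest of the trace is one sojourn at $o$, which uses up
the remaining local time. So the theorem is a recipe for sampling $X^J$ from
$\Lambda$, and it determines the conditional law of the whole path. For
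$\alpha\geq1$ there is a single stage, since $\widehat\cL>0$ away from $o$.

The proof rests on a description in space, which also covers the loops.

\begin{thm}\label{ThmStatic}
Let $\cO$ be the graph formed by the points of $J$ where $\Lambda>0$ and by the
edges open at time $0$, with $R_e=\int_e dx/\Lambda$. Given $\Lambda$, the skeleton
equals $\omega\in\Omega_o(\cO)$ with probability $Z_\omega(R,o)/Z(R,o)$.

Given $\Lambda$ and the skeleton, the values $\Lambda(v)$ are split independently
according to Dirichlet laws. Each of the $n_v$ sojourns at $v$ has parameter $1$.
For $v\neq o$, the loops that meet $J$ only at $v$ have, together, parameter $\alpha$.
\end{thm}

Refining the mesh, we obtain the joint law of $\beta$ and $\cL$ given $\Lambda$.
The next statement identifies $Z$ in special cases.

\begin{prop}\label{PropCases}
Let $G$ be connected and $H(\xi)=Z(R,\xi)/Z(R,o)$.
\begin{enumerate}
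\item If $G$ is a tree, then $H(\xi)=\exp\big((\frac12-\alpha)\operatorname{dist}(o,\xi)\big)$.
\item If $\alpha=1/2$, then $H=1$.
\item Let $d=2\alpha\geq2$ be an integer and add $\xi$ as a vertex. Then
$H(\xi)=\langle\sigma_\xi\cdot\sigma_o\rangle$, where the spins
$\sigma_v\in\mathbb S^{d-1}$ have joint density proportional to
$\prod_{e=\{v,w\}}p_{R_e}(\sigma_v,\sigma_w)$, and $p$ is the transition density of
spherical Brownian motion.
\end{enumerate}
\end{prop}

For $\G=\R$ and $\alpha=1/2$, the signed resistance from a given point to the
particle thus solves $d\rho=dB+\frac12\operatorname{sgn}(\rho)\,du$. Up to
normalization, this is the divergent Bass-Burdzy equation \cite{BB}, and we recover
the inversion theorem of \cite{LST}. Case (1) gives the drift found on the line in
\cite{AHS,D}. For $\alpha=1$, Fourier expansion in (3) shows that $H(\xi)$ is
proportional to the theta series $\sum_f\exp(-\frac12\int f^2)$ over integer unit
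flows $f$ from $\xi$ to $o$.

Our statements concern almost every field $\Lambda$. On the line and the
half-line, \cite{LST,LZ} also prove convergence of the discrete inversions for each
fixed profile in a suitable class; on graphs we obtain this only almost surely.
Infinite graphs are covered only when $G_0$ is finite.

\subsection*{Other works on the inversion problem}
The case $\alpha=0$ on the half-line is due to Warren and Yor \cite{WY}, who
introduced the burglar, and to Aldous \cite{Al}, who related it to Kingman's
coalescent. The discrete inversion for $\alpha=1/2$ is in \cite{ST,LST19}. Li and
Zheng \cite{LZ} treat discrete trees for all $\alpha$, and announce discrete
inversion processes with non-local rates on general graphs.

The passage to the resistance metric comes from \cite{WY,LST,AHS}, and our $\xi$
is the analogue of the driver process of Dremaux \cite{D}. Conditioning on
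crossings is used in \cite{We,A,LZ}. The weights $W$ are those of the discrete loop
soup \cite{LJ}. Up to normalization, the $\theta_\mu$ are the line-of-descent
probabilities of the coalescent with mutation \cite{T}. The new ingredients are
the weights $\Theta_\mu$, the partition function that they produce on graphs with
cycles, and the identification of the dynamics from its martingales. We use
neither discrete approximation nor the earlier inversion theorems.

\subsection*{Organization of the article}
Section \ref{SecElem} gives the properties of $\Theta_\mu$ and $Z$. In Section
\ref{SecDiscr} we prove Theorem \ref{ThmStatic} and Proposition \ref{PropCases},
and in Section \ref{SecDyn} we prove Theorem \ref{ThmMain}. Section \ref{SecExt}
deals with fine mesh limits and infinite graphs.

\section{Elementary properties of the weights and of the diffusion}\label{SecElem}

For $\mu>-1$, put $\kappa_0(\mu)=\Gamma(\mu+1)$ and
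$\kappa_m(\mu)=(-1)^m(\mu+2m)\Gamma(\mu+m)/m!$ for $m\geq1$. Regrouping the terms
of \eqref{EqTheta} and then comparing coefficients gives
\begin{equation}\label{Eqtheta}
\theta_\mu(r)=\sum_{m\geq0}\kappa_m(\mu)e^{-(\mu+2m)^2r/2},\qquad
\theta_\mu'=-\frac{\mu^2}2\theta_\mu+2\theta_{\mu+2}.
\end{equation}
The second identity extends to $\mu=-1$ by continuity.

\begin{lemma}\label{LemTheta}
Let $\mu\geq-1$ and $D=\partial_r-\partial_s$.
\begin{enumerate}
\item The function $\Theta_\mu$ is smooth on $\{r,s\geq0,\ r+s>0\}$. On compact
subsets, it and each of its derivatives are continuous in $\mu$ and are
$O(e^{-c\mu^2})$ for some $c>0$.
\item We have $\big(\frac12D^2+\frac12(\partial_r+\partial_s)+\frac18\big)\Theta_\mu=0$.
\item Let $w_{jk}=1/(j!\,k!\,\Gamma(\mu+2+j+k))$. For $r,s>0$,
\begin{align}
\Theta_\mu(r,s)&=\sum_{j,k\geq0}w_{jk}\,\theta_{\mu+2j}(r)\,\theta_{\mu+1+2k}(s),\label{EqDouble}\\
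D\Theta_\mu(r,s)&=\sum_{j,k\geq0}\big(\mu+\tfrac12+2j\big)w_{jk}\,
\theta_{\mu+2j}(r)\,\theta_{\mu+1+2k}(s).\label{EqDDouble}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Each term of \eqref{EqTheta} is jointly smooth in $(\mu,r,s)$, including at
$\mu=-1$. By Stirling's formula, the $m$-th term and its derivatives are
$O(e^{-c(\mu+2m)^2})$ on compact sets. This proves (1) and justifies the
manipulations below. By continuity we may now assume that $\mu\notin\{-1,0\}$.

The series \eqref{EqTheta} combines exponentials $e^{-p^2r/2-q^2s/2}$ with
$|p-q|=1$. For each of them $\frac18(q^2-p^2)^2-\frac14(p^2+q^2)=-\frac18$, which
gives (2).

Insert \eqref{Eqtheta} in the right-hand side of \eqref{EqDouble}. For integers
$p,q\geq0$, the coefficient of $e^{-(\mu+2p)^2r/2-(\mu+1+2q)^2s/2}$ is
\[
\gamma_{pq}=\frac{(\mu+2p)(\mu+1+2q)}{p!\,q!}\sum_{j=0}^p\sum_{k=0}^q
(-1)^{p-j+q-k}\binom pj\binom qk
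\frac{\Gamma(\mu+p+j)\Gamma(\mu+1+q+k)}{\Gamma(\mu+2+j+k)} .
\]
If $j<q$, the last fraction is a polynomial in $k$ of degree less than $q$, so the
sum over $k$ vanishes. If $k<p-1$, it is a polynomial in $j$ of degree less than
$p$, so the sum over $j$ vanishes. Thus $\gamma_{pq}=0$ unless $p\in\{q,q+1\}$. For
$p=q$ only $j=p$ contributes, and for $p=q+1$ only $k=q$. In both cases the
remaining sum has the form
\[
\sum_{i=0}^n(-1)^{n-i}\binom ni\frac1{x+i}=\frac{(-1)^nn!\,\Gamma(x)}{\Gamma(x+n+1)},
\]
and we find $\gamma_{qq}=-\gamma_{q+1,q}=(-1)^q\Gamma(\mu+q+1)/q!$. This is
\eqref{EqDouble}.

Finally, with $n=\mu+1+j+k$, we have $w_{j-1,k}=jn\,w_{jk}$ and
$w_{j,k-1}=kn\,w_{jk}$. By \eqref{Eqtheta}, applying $D$ multiplies the $(j,k)$
coefficient by
\[
\tfrac12\big((\mu+1+2k)^2-(\mu+2j)^2\big)+2(j-k)n=\mu+\tfrac12+2j.\qedhere
\]
\end{proof}

Next we interpret $\theta_\mu$ as a density. Consider an interval of length $l$,
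and set $C=1/(2l)$. Given $b,b'>0$, put $z=2C\sqrt{bb'}$. Let $\Pi^\mu_{b,b'}$ be
the law of the sum of three independent squared Bessel bridges on this interval:
one of dimension $0$ from $b$ to $0$, the reversal of one of dimension $0$ from
$b'$ to $0$, and one of dimension $2\mu+2$ from $0$ to $0$. Let $Q^\mu_{b,b'}$ be
the law of the squared Bessel bridge of dimension $2\mu+2$ from $b$ to $b'$. Define
\[
\widetilde\Pi^\mu_{b,b'}=Ce^{-C(b+b')}(z/2)^\mu\,\Pi^\mu_{b,b'},\qquad
\Q^\mu_{b,b'}=Ce^{-C(b+b')}I_\mu(z)\,Q^\mu_{b,b'} .
\]
The mass of $\Q^0_{b,b'}$ is the transition density of the squared Bessel process
of dimension $2$. We use two classical facts, valid for $\mu>-1$. The first is the
Pitman-Yor decomposition \cite{PY}:
\begin{equation}\label{EqPY}
\Q^\mu_{b,b'}=\sum_{n\geq0}\frac{\widetilde\Pi^{\mu+2n}_{b,b'}}{n!\,\Gamma(\mu+n+1)} .
\end{equation}
The second is the absolute continuity between Bessel laws \cite[Chapter XI]{RY}:
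\begin{equation}\label{EqAC}
\Q^\mu_{b,b'}=e^{-\mu^2R/2}\,\Q^0_{b,b'}\quad\text{on positive functions }\lambda,
\qquad R=\int_0^l\frac{dx}{\lambda(x)} .
\end{equation}

\begin{lemma}\label{LemDensity}
Let $\mu\geq-1$. On positive functions,
$\widetilde\Pi^\mu_{b,b'}=\theta_\mu(R)\,\Q^0_{b,b'}$. Moreover $\Theta_\mu(r,s)>0$
whenever $r>0$, and
\begin{equation}\label{EqMono}
D\log\Theta_\mu(r,s)\geq\mu+\tfrac12\qquad(r,s>0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu>-1$. Neumann's expansion \cite[Section 5.2]{Wa} reads
$(z/2)^\mu=\sum_m\kappa_m(\mu)I_{\mu+2m}(z)$, and converges absolutely. As an
identity between coefficients of power series, it inverts \eqref{EqPY}. So
$\widetilde\Pi^\mu_{b,b'}=\sum_m\kappa_m(\mu)\Q^{\mu+2m}_{b,b'}$ in total variation,
and \eqref{EqAC} gives the density. For $\mu=-1$, let $\mu\downarrow-1$ and test
against bounded continuous functionals supported in
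$\{\varepsilon<\lambda<1/\varepsilon\}$.

Under $\Q^0_{b,b'}$ the variable $R$ has full support in $(0,\infty)$, so
$\theta_\mu\geq0$. By \eqref{Eqtheta}, $e^{\mu^2r/2}\theta_\mu(r)$ is non-decreasing.
It is also analytic and not identically zero, hence positive. The remaining claims
follow from \eqref{EqDouble} and \eqref{EqDDouble}.
\end{proof}

\begin{prop}\label{PropZ}
Let $G$ be connected. The function $Z$ is finite, positive and continuous. On each
closed edge $e$ it is smooth in $R$ and in the distance $\rho$ from either end. Both
$Z$ and each $Z_\omega$ are annihilated there by
\begin{equation}\label{EqPDE}
\tfrac12\partial_\rho^2+\tfrac12\partial_\rho+\partial_{R_e}+\tfrac18 .
\end{equation}
The process of Definition \ref{DefMain} exists and is unique in law.
\end{prop}

\begin{proof}
The function $1/\Gamma$ is bounded on $[0,\infty)$, and the number of walks of a
given length grows at most exponentially. Moreover, for small $x>0$,
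\[
\sum_{(k_\eta)}\prod_\eta\frac1{k_\eta!}\Big(\frac{\alpha x^{|\eta|}}{m_\eta}\Big)^{k_\eta}
=\exp\Big(\alpha\sum_\eta\frac{x^{|\eta|}}{m_\eta}\Big)<\infty .
\]
Hence the total weight $W$ of configurations with $\sum_eN_e=n$ grows at most
exponentially in $n$. By Lemma \ref{LemTheta} (1), the series for $Z$ converges
locally uniformly with all its derivatives. A walk visiting every vertex has
positive weight, so $Z>0$. Continuity at the vertices follows from
$\Theta_\mu(r,0)=\theta_\mu(r)$ and $\Theta_\mu(0,s)=0$. The equation is Lemma
\ref{LemTheta} (2) in the coordinates $(\rho,R_e)$.

Consider \eqref{EqSDE} without the $du$ term. Each $\rho^e$, read in the time spent
in $e$, solves Skorokhod's equation and is a reflected Brownian motion. These
motions are independent by Knight's theorem, and the equality of their local times
determines how they are interlaced. The solution is therefore Walsh's Brownian
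motion with equal weights \cite{BPY}. It is stopped when $\rho^e=R_e$ for some $e$,
and $R$ is a function of its past.

On a bounded time interval the lengths remain in a compact subset of $(0,\infty)$.
So the drift is bounded, and Girsanov's theorem gives existence and uniqueness up to
the next vertex. The same bounds prevent passages between vertices from
accumulating in finite time.
\end{proof}

\section{Inversion of the Ray-Knight identity on a discrete subset}\label{SecDiscr}

Let $\P_{x,a}$ be the law of $(\beta,\cL)$ when $\beta$ starts at $x$. The
skeleton is then recorded from the first visit to $J$. Put $C_e=1/(2|e|)$ and
$C_v=\sum_{e\ni v}C_e$. We recall the standard decomposition of the path and of the
loop soup at the points of $J$; see \cite{LJ}, \cite[Section 2]{L16} and \cite{L18}.
\begin{itemize}
\item[(a)] Read in local time, $\beta$ is the Markov jump process on $J$ with rates
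$C_e$. The multiplicities $k_\eta$ are independent Poisson variables with means
$\alpha m_\eta^{-1}\prod C_e/C_v$, the product being over the steps of $\eta$. Each
sojourn at $v\neq o$ has an independent exponential local time of rate $C_v$. The
loops meeting $J$ only at $v$ contribute an independent Gamma variable of shape
$\alpha$ and rate $C_v$.
\item[(b)] Given these data, the components of $\G\setminus J$ are filled
independently. A half-line is filled according to the local time at its end. An edge
receives Poisson families of non-crossing excursions from its two ends, its $N_e$
crossings, and the loops that it contains. The corresponding fields are squared
Bessel bridges: of dimension $0$ for each family, $2$ for each crossing, and $2\alpha$
for the loops. If the local times at the ends are $b,b'$, the total field has law
$\Pi^{\mu_e}_{b,b'}$.
\end{itemize}

We first add to an edge the initial piece of a path that starts inside it.

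\begin{lemma}\label{LemPiece}
Let $x$ be an interior point of an edge $[v,w]$, and let $\mu=N+\alpha-1$ with
$N\geq0$ an integer. Add to a field with measure $\widetilde\Pi^\mu_{b,b'}$ the local
times of an independent Brownian motion run from $x$ until it hits $\{v,w\}$, and
restrict to the event that it hits $w$. On positive functions, the resulting measure is
\[
\sqrt{\lambda(x)/b'}\;\Theta_\mu(r,s)\,\Q^0_{b,b'}(d\lambda),\qquad
r=\int_v^x\frac{dy}{\lambda(y)},\quad s=\int_x^w\frac{dy}{\lambda(y)} .
\]
\end{lemma}

\begin{proof}
Realize the field as in (b), and decompose it at $x$. Let $C_1,C_2$ be the rates of
$[v,x]$ and $[x,w]$, and $C_x=C_1+C_2$. Then $C=C_1C_2/C_x$, and the added path hits
$w$ with probability $C_2/C_x$.

Let $j$ and $k$ be the numbers of non-crossing excursions that reach $x$ from $v$
and from $w$. They are independent Poisson variables, with means
\[
bC_1^2/C_x=b(C_1-C)\qquad\text{and}\qquad b'C_2^2/C_x=b'(C_2-C).
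\]
There are $N+1+j+k$ sojourns at $x$, so $y=\lambda(x)$ has the Gamma law of shape
$\mu+2+j+k$ and rate $C_x$. Given $j,k,y$, the two halves are independent, and are
crossed $N+2j$ and $N+1+2k$ times. Multiplying these factors, we obtain the measure
\[
\sum_{j,k\geq0}w_{jk}\int_0^\infty\sqrt{y/b'}\;
\widetilde\Pi^{\mu+2j}_{b,y}\otimes\widetilde\Pi^{\mu+1+2k}_{y,b'}\,dy .
\]
By the Markov property, $\int\Q^0_{b,y}\otimes\Q^0_{y,b'}\,dy=\Q^0_{b,b'}$. It
remains to apply Lemma \ref{LemDensity} and \eqref{EqDouble}.
\end{proof}

\begin{prop}\label{PropJoint}
There is a measure $\nu_a$, not depending on $x$ or $\omega$, such that
\begin{equation}\label{EqJoint}
\P_{x,a}(\text{skeleton}=\omega,\ \Lambda\in d\lambda)
=\sqrt{\lambda(x)}\,Z_\omega(R,\xi)\,\nu_a(d\lambda).
\end{equation}
This holds if $x\in J$, and also, if $x$ is interior to an edge, on the event that
this edge is open. Here $Z_\omega$ is computed on the graph $\cO$ associated with
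$\lambda$, and $\xi$ is the position of $x$ in $\cO_R$.

In particular, given $\Lambda$, the part of the skeleton contained in $G_0$ has law
$Z_\omega/Z$, computed on $G_0$.
\end{prop}

\begin{proof}
Let $x\in J$. By (a), the joint law of the skeleton and of the values
$l_v=\Lambda(v)$, with $l_o=a$, is
\begin{equation}\label{EqDiscr}
K\,W(\omega)\prod_eC_e^{N_e}\;a^{n_o-1}e^{-C_oa}
\prod_{v\neq o}l_v^{n_v+\alpha-1}e^{-C_vl_v}\,dl_v ,
\end{equation}
where $K$ depends only on $J$ and $\alpha$. Indeed, $l_v$ is a Gamma variable of
shape $n_v+\alpha$ and rate $C_v$. The factor $C_v^{n_v}$ in its density cancels the
denominators of the transition probabilities. The $n_o-1$ departures from $o$ form a
Poisson process on $[0,a]$. When $\alpha=0$, we fix the set of visited points and
omit the others, at which $l_v=0$, from \eqref{EqDiscr} and from $W$.

Since $2n_v=\sum_{e\ni v}N_e+\1_{v=x}+\1_{v=o}$, we have
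\begin{equation}\label{EqParity}
\prod_eC_e^{N_e}\prod_vl_v^{n_v}
=\sqrt{l_x\,a}\prod_{e=\{v,w\}}\big(C_e\sqrt{l_vl_w}\big)^{N_e}.
\end{equation}
Now fill in the edges using (b), and fix the set of open ones. A crossed edge is
open. So a closed edge has $N_e=0$, and contributes a measure that does not depend
on $\omega$. For an open edge, Lemma \ref{LemDensity} shows that
$(C_e\sqrt{l_vl_w})^{N_e}\Pi^{\mu_e}_{l_v,l_w}$ is $\theta_{\mu_e}(R_e)$ times a measure
that does not depend on $N_e$. This proves \eqref{EqJoint} for $x\in J$.

Let $x$ be interior to $e$, and suppose that the path first hits $J$ at $w$. The
skeleton and $(l_v)$ are then distributed as under $\P_{w,a}$, and the initial piece
is added to the field on $e$. By Lemma \ref{LemPiece}, this replaces
$\sqrt{l_w}\,\theta_{\mu_e}$ by $\sqrt{\lambda(x)}\,\Theta_{\mu_e}$.

Finally, $Z_\omega$ factorizes over the components of $\cO$, and the walk lies in the
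component of $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStatic}]
The first assertion is \eqref{EqJoint} with $x=o$. By (a), the splittings have the
stated Dirichlet laws given the skeleton and $(l_v)$. By (b), the rest of the field
carries no further information about them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropCases}]
Take for $\G$ a compact metric version of $G$. By \eqref{EqJoint}, on positive
fields, the law of $\Lambda$ under $\P_{x,a}$ has density
$\sqrt{\lambda(x)/a}\,H(\xi)$ with respect to its law under $\P_{o,a}$. We compute
this density in another way. This identifies $H$ almost surely, and then everywhere,
because $H$ is continuous and the resistances have full support.

(1) Along the geodesic from $o$ to $x$, the field $\Lambda$ is a squared Bessel
process started at $a$. Its dimension is $2\alpha$ under $\P_{o,a}$ and $2\alpha+2$
under $\P_{x,a}$, by the Ray-Knight theorems and \cite{L18}. Given this process, the
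subtrees attached to the geodesic are filled in the same way under both laws. By
absolute continuity between Bessel laws, the density is
\[
\sqrt{\lambda(x)/a}\,\exp\Big(-\frac{\alpha^2-(\alpha-1)^2}2\int_o^x\frac{dy}{\lambda(y)}\Big).
\]

(2), (3) By Theorem \ref{ThmRK} and Eisenbaum's isomorphism \cite{E}, the law of
$\Lambda$ under $\P_{x,a}$ is that of $|\phi|^2/2$ weighted by $\phi_1(x)/\sqrt{2a}$.
Hence $H(\xi)$ is the conditional mean of $\sigma_x\cdot\sigma_o$ given $|\phi|$,
where $\sigma=\phi/|\phi|$. For $d=1$, $\sigma$ is constant when $\phi$ has no zero.
For $d\geq2$, apply on each edge the skew-product decomposition of the Brownian
motion $\phi/\sqrt2$. Its angular part is a spherical Brownian motion with clock
$\int dy/\Lambda$, which gives the stated law for the spins.
\end{proof}

\section{Identification of the self-repelling diffusion}\label{SecDyn}

Fix a stage, write $G,S,T$ for $G^k,S_k,T_k$, and assume that $G$ has an edge. We
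use three standard almost sure facts. A crossing leaves positive local time at every
interior point of its edge. A sojourn leaves positive local time at its mesh point.
For $v\in J$, the support of $d\ell_t(v)$ is the set of visits to $v$.

\begin{lemma}\label{LemPath}
After time $S$, the path crosses only edges of $G$. In particular, when it leaves
$G$ it returns at the same vertex.

If $T<\tau$, exactly one edge $e$ of $G$ closes at time $T$. The time $S_{k+1}$ is the
first visit to $J$ after $T$, it takes place at an end of $e$, and $G^{k+1}$ is the
component of $o$ in $G-e$. If this component contains both ends of $e$, then $\beta_T$
is interior to $e$.
\end{lemma}

\begin{proof}
Suppose that $\beta_t\in J$ and $\lambda_t(\beta_t)>0$. By induction on the crossings,
every edge crossed after $t$ is open at time $t$. Since the path ends at $o$, these
edges and $\beta_t$ belong to $G_t$. We apply this observation at $t=S$, which gives
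the first assertion. Its hypothesis holds for $k=0$, and is checked below for the
next stage.

The profile changes only at the position of the path, so $\beta_T$ is the only zero
of $\lambda_T$ on $G$. If it is interior to an edge $e$, then only $e$ closes.

Otherwise $\beta_T$ is a vertex $v\neq o$. Then $\widehat\cL(v)=0$, which forces
$\alpha=0$, and $v$ is not visited after $T$. So the path leaves $v$ by crossing an
edge $e$ of $G$. Any other edge at $v$ contains a point $y$ that is not visited during
$[T,\tau]$, hence not during $[T-\varepsilon,\tau]$ for some $\varepsilon>0$. As
$\alpha=0$, we get $\lambda_{T-\varepsilon}(y)=0$, so this edge is not in $G$. Thus $e$ is
the only edge that closes, and $v$ is isolated in $G-e$.

In both cases the path stays inside $e$ until it reaches an end $w$, at a time $S'$
with $\lambda_{S'}(w)>0$. The initial observation gives $w\in G_{S'}=G_T$, so
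$S'=S_{k+1}$.
\end{proof}

Next we study the motion inside an edge $e=[v,w]$. Fix a deterministic time $q$. We
work on the $\cH_q$-measurable event that $q<\tau$, that $G_q$ is a given graph $G$
containing $e$, and that $\beta_q$ is interior to $e$. Let $\sigma$ be the next hitting
time of $\{v,w\}$, and $T_e$ the time at which $e$ closes. Put
$\rho_t=\int_v^{\beta_t}dx/\lambda_t(x)$.

Let $\omega^*$ be the part in $G$ of the skeleton of $(\beta_{\sigma+\cdot},\cL)$. Given
$(\beta_s)_{s\leq t}$, on $\{t<\tau\}$, the pair $(\beta_{t+\cdot},\cL)$ has law
$\P_{\beta_t,a-\ell_t(o)}$, and its total field is $\lambda_t$. Knowing $\Lambda$ is then
the same as knowing $\lambda_t$. So Proposition \ref{PropJoint} gives, for every
configuration $\omega$,
\begin{equation}\label{EqMart}
\P(\omega^*=\omega\mid\cH_t)=\frac{Z_\omega}{Z}(R,\xi)\qquad\text{for }q\leq t<\sigma\wedge T_e .
\end{equation}
The right-hand side is continuous in $t$. Hence the identity holds for all these $t$
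simultaneously, with the c\`adl\`ag version of the martingale on the left.

\begin{lemma}\label{LemEdge}
On $[q,\sigma\wedge T_e)$ we have
\[
dR_e=du,\qquad d\rho=dM+\big(\tfrac12+\partial_\rho\log Z\big)du,
\]
where $M$ is a continuous $(\cH_t)$-local martingale with $d\langle M\rangle=du$.
\end{lemma}

\begin{proof}
We have $d_t(\lambda_t(x)^{-1})=\lambda_t(x)^{-2}d_t\ell_t(x)$. Integrating over $e$ gives
$dR_e=du$. The other lengths are constant.

Choose configurations $\omega_v$ and $\omega_w$ without loops, whose walks start at $v$
and $w$ respectively, visit every vertex of $G$, and cross $e$. They have positive
weights and $\mu_e\geq0$. Set $F^v=Z_{\omega_v}/Z$ and $F^w=Z_{\omega_w}/Z$. By
\eqref{EqMono},
\begin{equation}\label{EqNondeg}
\partial_\rho\log F^w-\partial_\rho\log F^v\geq1\qquad(0<\rho<R_e).
\end{equation}
So $\rho$ is a smooth function of $\log(F^w/F^v)$ and $R_e$. By \eqref{EqMart}, it is a
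continuous semimartingale. Write $\rho=M+A$, with $M$ a local martingale and $A$ of
finite variation.

For $t<t'$,
\[
\rho_{t'}-\rho_t=\int_v^{\beta_t}\big(\lambda_{t'}^{-1}-\lambda_t^{-1}\big)dx
+\int_{\beta_t}^{\beta_{t'}}\lambda_{t'}^{-1}dx .
\]
The first term lies between $0$ and the increment of $R_e$, which is continuous and
increasing. The second is $(\beta_{t'}-\beta_t)(\lambda_t(\beta_t)^{-1}+o(1))$, locally
uniformly. Summing squares along dyadic partitions gives $d\langle M\rangle=du$.

Let $b=\frac12+\partial_\rho\log Z$. Since \eqref{EqPDE} annihilates $Z$ and each
$Z_\omega$, both $F=F^v$ and $F=F^w$ satisfy
$(\frac12\partial_\rho^2+b\,\partial_\rho+\partial_{R_e})F=0$. By It\^o's formula, the
finite variation part of $F$ is $\int\partial_\rho F\,(dA-b\,du)$. It vanishes by
\eqref{EqMart}. By \eqref{EqNondeg}, $\partial_\rho F^v$ and $\partial_\rho F^w$ never
vanish together, so $dA=b\,du$.
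\end{proof}

The behaviour at the vertices is forced by the continuity of the local times.

\begin{lemma}\label{LemVertex}
Consider a time interval of the stage, from a visit to a vertex $v$ until the next
visit to another vertex or until $T$. For each edge $e$ of $G$ at $v$, the process
$\rho^e_t=\1_{\beta_t\in e}\int_v^{\beta_t}dx/\lambda_t$ satisfies
\begin{equation}\label{EqVertex}
d\rho^e=dM^e+\1_{\rho^e>0}\big(\tfrac12+\partial_\rho\log Z\big)du-\tfrac12\,d\log\lambda_t(v).
\end{equation}
The $M^e$ are orthogonal continuous local martingales with
$d\langle M^e\rangle=\1_{\rho^e>0}\,du$.
\end{lemma}

\begin{proof}
By stopping, we may assume that $\lambda_t$ is bounded below on $G$. Then $R$, $u$ and
the drift are bounded. Lemma \ref{LemEdge}, applied at all rational times, decomposes
$\rho^e$ during its excursions from $0$. The martingale parts add up in $L^2$ to a
process $M^e$ with the stated brackets.

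Let $g$ be a continuous probability density supported in $[1,2]$. Define
$f_\varepsilon$ by $f_\varepsilon''=\varepsilon^{-1}g(\cdot/\varepsilon)$ and
$f_\varepsilon=0$ near $0$. It\^o's formula applies to $f_\varepsilon(\rho^e)$, since
$f_\varepsilon$ vanishes near $0$. As $\varepsilon\to0$, its first-order terms converge
to the first two terms of \eqref{EqVertex}. Parametrize $e$ by the distance from $v$.
By the occupation formula, twice the second-order term is
\[
\int_0^\infty dy\int
g\Big(\frac1\varepsilon\int_0^{\varepsilon y}\frac{dx}{\lambda_s(x)}\Big)
\frac{d_s\ell_s(\varepsilon y)}{\lambda_s(\varepsilon y)^2}.
\]
Only bounded values of $y$ contribute, and $\ell$ is jointly continuous. So this
converges to
\[
\int_0^\infty dy\int g\Big(\frac y{\lambda_s(v)}\Big)\frac{d\ell_s(v)}{\lambda_s(v)^2}
=\int\frac{d\ell_s(v)}{\lambda_s(v)}=-\int d\log\lambda_s(v).\qedhere
\]
\end{proof}

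\begin{lemma}\label{LemEnd}
Almost surely $u(T-)=\infty$. Moreover, in the setting of Lemma \ref{LemEdge}, on the
event $\{T_e<\sigma\}$,
\begin{equation}\label{EqCut}
\P(\beta_\sigma=w\mid\cH_{T_e-})=\lim_{t\uparrow T_e}\frac{Z^w}{Z}(R,\xi).
\end{equation}
\end{lemma}

\begin{proof}
The time $T_e$ is predictable: it is announced by the times at which
$\min_e\lambda_t$ reaches small levels. Also $T_e\neq\sigma$, because
$\lambda_\sigma(\beta_\sigma)=\lambda_q(\beta_\sigma)>0$. Thus
$\{T_e<\sigma\}=\{T_e\leq\sigma\}$ belongs to $\cH_{T_e-}$. The left limit of a bounded
martingale at a predictable time is its conditional expectation given the strict
past. Summing \eqref{EqMart} over $\omega\in\Omega_w(G)$ therefore gives \eqref{EqCut}.

On $\{T_e<\sigma\}$ the edge $e$ is not crossed after $\sigma$, so
$\omega^*\neq\omega_w$. The same argument gives
\begin{equation}\label{EqZero}
\lim_{t\uparrow T_e}F^w=0\qquad\text{on }\{T_e<\sigma\}.
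\end{equation}

Now suppose that $u(T-)<\infty$. Then the lengths stay bounded until $T$, and so does
the drift. If $\beta_T$ is a vertex $v$, which includes the case $T=\tau$, then
$\log\lambda_t(v)\to-\infty$. This contradicts \eqref{EqVertex}, in which all other
terms stay bounded.

If $\beta_T$ is interior to an edge $e$, then $q<T=T_e<\sigma$ for some rational $q$ as
above. On $[q,T)$ the path stays away from the ends of $e$, so $(\rho,R_e)$ stays in a
compact subset of $\{0<\rho<R_e\}$. There $F^w$ is bounded below, which contradicts
\eqref{EqZero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemma \ref{LemEnd}, $u$ maps $[S,T)$ onto $[0,\infty)$. While $\beta$ is outside $G$,
let $\xi$ stay at the vertex where $\beta$ left. By Lemma \ref{LemPath}, $\xi$ is
continuous. The processes $R$, $\xi$ and $\lambda_t(v)$, for $v$ a vertex of $G$, are
constant on every interval on which $u$ is constant.

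Add the martingales $M^e$ over all edges and over the successive intervals of Lemma
\ref{LemVertex}. The sum has bracket $u$. After the time change it is a Brownian motion
$B$, in a filtration that contains $\cH_S$ at time $0$, and $dM^e=\1_{\rho^e>0}\,dB$.
Hence \eqref{EqVertex} becomes \eqref{EqSDE}, with
$L^v_{u(t)}=\log(\lambda_S(v)/\lambda_t(v))$. The uniqueness in Proposition \ref{PropZ}
proves (1).

We have $T=\tau$ exactly when $\lambda_t(o)\to0$ as $t\uparrow T$, that is, when
$L^o_\infty=\infty$. Otherwise Lemma \ref{LemPath} applies. The edges that remain open
have finite limiting lengths, while the total length tends to infinity. This proves (2).

In the situation of (3), $\beta_T$ is interior to $e$. So $q<T=T_e<\sigma=S_{k+1}$ for
some rational $q$, and (3) follows from \eqref{EqCut}.
\end{proof}

\section{Fine mesh limit and infinite graphs}\label{SecExt}

Formulas \eqref{EqDiscr} and \eqref{EqParity} give the discrete inversion on a mesh
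$J$. Given only the restriction of $\Lambda$ to $J$, the skeleton has law proportional to
\[
W(\omega)\prod_{e=\{v,w\}}\big(C_e\sqrt{\Lambda(v)\Lambda(w)}\big)^{N_e}
\]
on the points where $\Lambda>0$, and the splittings are those of Theorem
\ref{ThmStatic}.

\begin{cor}
Let $(J_n)$ be increasing meshes with dense union. Almost surely, the law of $X^{J_n}$
given $\Lambda|_{J_n}$ converges weakly, for the Skorokhod topology, to the law of
$\beta_{\cdot\wedge\tau}$ given $\Lambda$, described in Theorem \ref{ThmMain}.
\end{cor}

\begin{proof}
The $\sigma$-fields $\sigma(\Lambda|_{J_n})$ increase to $\sigma(\Lambda)$, and
$X^{J_n}\to\beta_{\cdot\wedge\tau}$ almost surely. Apply the dominated convergence
theorem for conditional expectations along a filtration to a countable
convergence-determining family of bounded continuous functionals.
\end{proof}

\begin{prop}
Let $\G$ be a locally finite metric graph on which $\beta$ is recurrent, and let $J$ be
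a locally finite mesh. On the event that $G_0$ is finite, Theorem \ref{ThmMain} holds,
and Theorem \ref{ThmStatic} holds for the part of the skeleton in $G_0$. For $\alpha=0$
this event has probability one.
\end{prop}

\begin{proof}
Let $U$ be a finite connected subgraph containing $o$, and let $\partial U$ be the set
of its vertices that have an edge outside $U$. Record only the visits to vertices of
$U$, and represent excursions outside $U$ between distinct points of $\partial U$ by
additional edges. Their rates are symmetric by reversibility, so \eqref{EqDiscr} still
holds.

Given this skeleton and the local times at its vertices, the law of the field outside
$U$ depends only on the local times on $\partial U$ and on the crossings of the
additional edges. On the event that $G_0\subset U\setminus\partial U$, all of these lie
outside $G_0$. The weight of the part in $G_0$ then factors out, as in the proof of
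Proposition \ref{PropJoint}. Letting $U$ exhaust $\G$, we obtain the last assertion of
that proposition whenever $G_0$ is finite.

The Dirichlet splittings are unchanged. Since $G_t\subset G_0$, the arguments of Section
\ref{SecDyn} apply without change. For $\alpha=0$, $G_0$ is contained in the range of the
path, which is compact.
\end{proof}

\begin{thebibliography}{EKMRS00}

\bibitem[A\"id20]{A} E. A\"id\'ekon, Cluster explorations of the loop soup on a metric
graph related to the Gaussian free field, arXiv:2009.05120.

\bibitem[AHS26]{AHS} E. A\"id\'ekon, Y. Hu and Z. Shi, The stochastic Jacobi flow,
\emph{Ann. Probab.} 54 (2026), 1126--1163.

\bibitem[Ald98]{Al} D. Aldous, Brownian excursion conditioned on its local time,
\emph{Electron. Commun. Probab.} 3 (1998), 79--90.

\bibitem[BPY89]{BPY} M. Barlow, J. Pitman and M. Yor, On Walsh's Brownian motions,
\emph{S\'eminaire de Probabilit\'es XXIII}, Springer, 1989.

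\bibitem[BB99]{BB} R. Bass and K. Burdzy, Stochastic bifurcation models,
\emph{Ann. Probab.} 27 (1999), 50--108.

\bibitem[Dre26]{D} A. Dremaux, A one-parameter family of local-time conditioned
processes: the generalized Brownian burglars, arXiv:2609.03968.

\bibitem[Eis95]{E} N. Eisenbaum, Une version sans conditionnement du th\'eor\`eme
d'isomorphisme de Dynkin, \emph{S\'eminaire de Probabilit\'es XXIX}, Springer, 1995.

\bibitem[EKMRS00]{EKMRS} N. Eisenbaum, H. Kaspi, M. Marcus, J. Rosen and Z. Shi,
A Ray-Knight theorem for symmetric Markov processes, \emph{Ann. Probab.} 28 (2000),
1781--1796.

\bibitem[LJ11]{LJ} Y. Le Jan, \emph{Markov paths, loops and fields}, Lecture Notes in
Math. 2026, Springer, 2011.

\bibitem[LZ22]{LZ} X. Li and Y. Zheng, Inverting Ray-Knight identities on trees,
arXiv:2206.02966.

\bibitem[Lup16]{L16} T. Lupu, From loop clusters and random interlacements to the free
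field, \emph{Ann. Probab.} 44 (2016), 2117--2146.

\bibitem[Lup18]{L18} T. Lupu, Poisson ensembles of loops of one-dimensional diffusions,
\emph{M\'em. Soc. Math. Fr.} 158 (2018).

\bibitem[LST19]{LST19} T. Lupu, C. Sabot and P. Tarr\`es, Inverting the coupling of the
signed Gaussian free field with a loop soup, \emph{Electron. J. Probab.} 24 (2019).

\bibitem[LST21]{LST} T. Lupu, C. Sabot and P. Tarr\`es, Inverting the Ray-Knight identity
on the line, \emph{Electron. J. Probab.} 26 (2021), arXiv:1910.06836.

\bibitem[PY82]{PY} J. Pitman and M. Yor, A decomposition of Bessel bridges,
\emph{Z. Wahrsch. Verw. Gebiete} 59 (1982), 425--457.

\bibitem[RY99]{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian motion},
3rd edition, Springer, 1999.

\bibitem[ST16]{ST} C. Sabot and P. Tarr\`es, Inverting Ray-Knight identity,
\emph{Probab. Theory Related Fields} 165 (2016), 559--580.

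\bibitem[Tav84]{T} S. Tavar\'e, Line-of-descent and genealogical processes, and their
applications in population genetics models, \emph{Theoret. Population Biol.} 26 (1984),
119--164.

\bibitem[WY98]{WY} J. Warren and M. Yor, The Brownian burglar: conditioning Brownian motion
by its local time process, \emph{S\'eminaire de Probabilit\'es XXXII}, Springer, 1998.

\bibitem[Wat44]{Wa} G. N. Watson, \emph{A treatise on the theory of Bessel functions},
2nd edition, Cambridge University Press, 1944.

\bibitem[Wer16]{We} W. Werner, On the spatial Markov property of soups of unoriented and
oriented loops, \emph{S\'eminaire de Probabilit\'es XLVIII}, Springer, 2016.

\end{thebibliography}

\end{document}
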